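# Charge order in the anharmonic electron-phonon problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charge-density-wave order is proved for the anharmonic Holstein model with heavy quantum ions in every dimension $d\ge2$, although the model has no particle-hole symmetry. The order holds at all sufficiently low temperatures, on an interval of chemical potentials where the static model is exactly half filled. The anharmonicity may be arbitrarily large when the coupling is weak or strong, and the coupling may take any nonzero value when the anharmonicity is below a fixed threshold.

## Introduction

No ion in a real crystal moves in an exactly parabolic well. This matters in a charge-density wave (CDW), where the ions of the two sublattices sit in different parts of the well. For a parabolic well the two positions are related by particle-hole symmetry. A quartic term destroys that symmetry, and with it the usual argument for order at half filling.

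The evidence for order in the anharmonic case is mainly numerical. Freericks, Jarrell, and Mahan [1] simulated the anharmonic Holstein model in infinite dimensions, at one coupling and one phonon frequency, and found that the CDW survives at half filling. Freericks and Zlatić [2] studied the ordered phase for static ions, again in infinite dimensions. Paleari *et al.* [3] found the CDW on the square lattice and left open whether a large anharmonicity destroys it.

The rigorous results concern other situations. Lebowitz and Macris [4], extending work of Kennedy and Lieb [5], treated static ions at the particle-hole symmetric point. They found the ground states at every coupling and proved low-temperature order at strong coupling. For quantum ions, Macris and Piguet [6] proved order at strong coupling after adding a phonon dispersion that makes the model reflection positive. Miyao [7] proved it in the presence of an intersite repulsion.

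Here we prove order for the Hamiltonian of Ref. [1] itself, in finite dimensions. We first show that domain walls cost static energy. This step starts from a sum-of-squares form of the bound in Refs. [4,5] and controls the terms that break the symmetry. We then remove walls from the quantum state and apply the Gibbs variational principle. Other quantum Peierls arguments appear in Refs. [8,9]. We borrow Dobrushin's translation of the interior of a wall [10], the Foldy-Wouthuysen rotation, the IMS localization formula, and De Giorgi's averaging over the position of a cut.

## Model

The Hamiltonian is

$$
H=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\sum_i\Big[(gx_i-\mu)n_i+\frac{p_i^2}{2M}+\frac K2x_i^2+\alpha x_i^4\Big],
\tag{1}
$$

with $K>0$, $\alpha\ge0$, and $g\ne0$. The hopping is the unit of energy. The lattice is a hypercubic torus of even side $L$ with $N=L^d$ sites. We write $\eta_i=\pm1$ for the sublattice sign and use the maximum norm for distances. The ions are heavy when $\Omega=\sqrt{K/M}$ is small at fixed $K$.

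In the variable $y=-gx$ the potential is $V(y)=Ky^2/2g^2+\alpha y^4/g^4$. Define $\lambda>0$ by $V'(\lambda)=2$, and put $a=2\alpha\lambda^3/g^4\in[0,1)$. Then

$$
V'(\lambda z)=2[(1-a)z+az^3].
$$

So $\lambda$ is the level shift on a doubly occupied site, and $a$ is the share of the restoring force there that comes from the quartic term.

Let $Y(q)$ solve $V'(Y)=1+q$ for $|q|\le1$. It is concave, with

$$
Y(-1)=0,\qquad Y(1)=\lambda,\qquad Y'\ge\lambda/6,\qquad Y(q)\le\lambda[(1+q)/2]^{1/3}.
$$

We also use $D(y,y')=V(y)-V(y')-V'(y')(y-y')\ge K(y-y')^2/2g^2$.

In any state, condition on the ion positions and set $\Gamma_{ij}={\rm Re}\sum_\sigma\langle c^\dagger_{i\sigma}c_{j\sigma}\rangle-\delta_{ij}$ and $q_i=\Gamma_{ii}$. Then $-1\le\Gamma\le1$, and $\langle H\rangle$ is the ionic kinetic energy plus the average of

$$
E(y,\Gamma)={\rm Tr}\,\hat t\,\Gamma+\sum_i[V(y_i)-(y_i+\mu)(1+q_i)].
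\tag{2}
$$

Here $\hat t$ is the hopping matrix. The static energy is $E(y)=\min_\Gamma E(y,\Gamma)$. Functions of the site are identified with diagonal matrices.

An overbar denotes the common diagonal element of a function of $\hat t$. It vanishes for odd functions, and as $L\to\infty$ it becomes an integral over the density of states. That density is bounded below on $[-1,1]$ and lies in $L^{16}$: it has only a logarithmic singularity for $d=2$, and higher dimensions follow by convolution.

A half-filled checkerboard is determined by

$$
A=\sqrt{\hat t^2+\Delta^2},\qquad m=\Delta\,\overline{A^{-1}},\qquad Y(m)-Y(-m)=2\Delta.
\tag{3}
$$

Since $\overline{A^{-1}}$ diverges as $L\to\infty$ and $\Delta\to0$, a solution exists for large $L$, and all solutions lie in a fixed compact subset of $(0,\infty)$. Put $U=\Delta/m$ and $y_\pm=Y(\pm m)=y_c\pm\Delta$. The checkerboard has $y_i=y_{\eta_i}$, $\Gamma=A^{-1}(\Delta\eta-\hat t)$, and densities $1+m\eta_i$. Its energy is denoted $E_0$.

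## Results

In the harmonic limit the two checkerboards minimize the static energy by symmetry arguments [4]. To state what survives without the symmetry, let $f(h)$ be the infinite-volume free energy per site of $H-h\sum_i\eta_in_i$ at temperature $T\ge0$.

**Theorem.** *For each $d\ge2$ there are $\lambda_1,\lambda_2,a_0>0$ with the following property. Suppose that*

$$
\lambda\le\lambda_1,\qquad\text{or}\qquad\lambda\ge\lambda_2,\qquad\text{or}\qquad a\le a_0 .
$$

*Then the amplitude in (3) has a limit $m>0$ as $L\to\infty$. There are an open interval $I$ and constants $C,\epsilon_0>0$, independent of $T$ and $M$, such that for $\mu\in I$:*

*(i) For large $L$, the two half-filled checkerboards are the only minimizers of the static energy.*

*(ii) If $T+\Omega\le\epsilon_0$, the quantum model breaks translation symmetry. Its spontaneous staggered density and its filling $n$ obey*

$$
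-f'(0^+)\ge m-C\sqrt{T+\Omega}>0,\qquad |n-1|\le C(T+\Omega).
$$

Since $a/(1-a)^2=8\alpha\lambda/K^2$, the theorem covers **every** $g\ne0$ when $\alpha\le a_0K^2/8\lambda_2$. It covers **every** $\alpha$ when $|g|$ is small or large. At fixed $g$ it covers all large $\alpha$, because then $\lambda\to0$.

The proof has five steps. We work along a sequence of $L$ on which $\Delta$ converges, taking $L$ large enough that the lattice averages used are close to their limits. This restriction is removed in Step 2. Constants $c,C>0$ never depend on $L$, $T$, or $M$.

### 1. The Born-Oppenheimer energy

A *pattern* is a set of signs $s_i=\pm1$. A bond is *frustrated* if its two signs agree, and $\Phi(s)$ counts such bonds. The pattern is *compatible* with $y$ if $s_i(y_i-y_c)\ge-\Delta/2$ for all $i$. Write $\xi_i=y_i-y_{s_i}$.

We shall find $\mu_0$, with $|\mu_0+y_c|\le3\Delta/4$, at which

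$$
E(y)-E_0\ge c\Big[\sum_i\xi_i^2+\Phi(s)\Big]\quad\text{for every compatible }s.
\tag{4}
$$

It suffices to prove this for one pattern, compatible or not. Wherever a compatible pattern differs from that one, $|\xi_i|\ge\Delta/2$, so switching patterns changes only $c$.

Put $\hat h=\hat t-Uq$ and $\zeta=\Gamma+A^{-1}\hat h$. Expanding the square gives

$$
\begin{aligned}
X&:=\tfrac12{\rm Tr}\,\zeta^TA\zeta+\tfrac12{\rm Tr}\,A(1-\Gamma^2)\\
&={\rm Tr}\,\hat h\Gamma+\tfrac12{\rm Tr}(A+\hat h^2A^{-1})
={\rm Tr}\,\hat t\,\Gamma-\tfrac U2\sum_iq_i^2+{\rm const}.
\end{aligned}
\tag{5}
$$

Thus $X\ge0$, with equality on the checkerboards.

Define $J$ and $\delta$ by $J'(q)=y_c+Uq-Y(q)$ and $J(\pm m)=\pm\delta$. Note that $J'(\pm m)=0$. Choose $s_i={\rm sign}\,q_i$ and put $\psi_i=J(q_i)-J(s_im)$. Then

$$
\begin{gathered}
E(y,\Gamma)-E_0=X+\sum_iD(y_i,Y(q_i))+\mathcal E,\\
\mathcal E=\sum_i[\psi_i+\delta s_i-(\mu+y_c)q_i].
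\end{gathered}
\tag{6}
$$

At the harmonic symmetric point $\mathcal E=0$. Our aim is to show $\mathcal E\ge-X/2$, and we need two lower bounds on $X$.

First, minimizing (5) over $\Gamma$ at fixed $\hat h$ gives $X\ge\frac12{\rm Tr}\,A^{-1}(|\hat h|-A)^2$. Both $\|\hat h\|$ and $\|A\|$ are at most $2d+U$, and $\hat h^2-A^2=|\hat h|(|\hat h|-A)+(|\hat h|-A)A$. Hence

$$
8(2d+U)^3X\ge{\rm Tr}(\hat h^2-A^2)^2=U^4\sum_i(q_i^2-m^2)^2+2U^2\sum_{\langle ij\rangle}(q_i+q_j)^2.
\tag{7}
$$

Put $u_i=\big||q_i|-m\big|$. On a frustrated bond $2m\le|q_i+q_j|+u_i+u_j$. Also $2d\sum_is_i=\sum_{\langle ij\rangle}(s_i+s_j)$. Therefore

$$
m^2\Phi\le\sum_{\langle ij\rangle}(q_i+q_j)^2+2d\sum_iu_i^2,\qquad\Big|\sum_is_i\Big|\le\Phi/d.
\tag{8}
$$

Second, with $e_i$ the unit vector at site $i$,

$$
X\ge\sum_iX_i,\qquad X_i=\tfrac12\|A^{1/2}\zeta e_i\|^2+\tfrac\Delta2(1-\|\Gamma e_i\|^2).
$$

We have $\Gamma e_i=\phi_i+\zeta e_i$, where $\phi_i=A^{-1}(Uq_i-\hat t)e_i$. This vector satisfies $\langle e_i,\phi_i\rangle=q_i$, so $\zeta e_i\perp e_i$. It also satisfies $\|\phi_i\|^2=1+b(q_i^2-m^2)$, where $b=U^2\overline{A^{-2}}\in[1,m^{-2}]$. Expanding $\|\Gamma e_i\|^2$ and using the Schwarz inequality gives

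$$
b|q_i^2-m^2|\le\frac{2X_i}\Delta+2G_i\sqrt{2X_i},\qquad G_i=\min_\tau\|A^{-1/2}(\phi_i-\tau e_i)\|.
\tag{9}
$$

### 2. Three regimes of coupling

In the weak- and strong-coupling estimates, constants depend only on $d$ and are uniform in $a$.

*Weak coupling.* Take $\mu_0=-y_c$ and $\lambda$ small. Since $\Delta\le\lambda/2$, we have $m\le1/4$. For $|q|\le1/2$ we have $Y\ge\lambda/4$, so $Y'$ and $|Y''|$ are at most $C\lambda$. Thus $U$ is comparable to $\lambda$, and

$$
|J'(q)|\le CU|q^2-m^2|.
$$

For $|q|\le1/2$ this is the error bound of linear interpolation, and otherwise it follows from $|J'|\le C\lambda$. With $z_i=|q_i|+m$, integration gives

$$
|\psi_i|\le CUz_iu_i^2,\qquad|\delta|\le CUm^3.
$$

Hölder's inequality gives $1/U=\overline{A^{-1}}\le C\Delta^{-1/16}$, so $m\le U^3$. The lower bound on the density of states gives $\Delta b\ge cU^2$. Taking $\tau=0$ gives $G_i^2\le z_i^2/Um^2$. One of the two terms on the right of (9) is at least half the left side, so

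$$
X_i\ge u_i^2\min\Big\{\frac{\Delta b}4,\frac{(\Delta b)^2}{32U}\Big\}\ge cU^3u_i^2.
\tag{10}
$$

For $|q_i|\le U^3$ this implies $|\psi_i|\le CUX_i$.

For larger $|q_i|$, let $\Pi$ project onto $|\hat t|\le U^8$. Hölder's inequality gives $\overline\Pi\le CU^7$ and $\ell:=\overline{(1-\Pi)A^{-1}}\le CU^{-1/2}$. Splitting $q_i=\langle e_i,\Pi\Gamma e_i\rangle+\langle e_i,(1-\Pi)(\phi_i+\zeta e_i)\rangle$ yields

$$
|q_i|\le CU^{7/2}+U\ell|q_i|+\sqrt{2\ell X_i}.
$$

So $X_i\ge cU^{1/2}q_i^2$ when $|q_i|\ge U^3$, and there $|\psi_i|\le CU^{1/2}X_i$.

Finally, (7), (8), and (10) give $|\delta\sum_is_i|\le CUm\,U^{-3}X\le CUX$. Altogether $|\mathcal E|\le CU^{1/2}X\le X/2$ for $\lambda\le\lambda_1$.

*Strong coupling.* From $U\ge\lambda/6$ and $1/U\ge1/(\Delta+2d)$, we see that $\Delta$ is comparable to $\lambda$ when $\lambda$ is large. Then $1-m=\overline{\hat t^2/[A(A+\Delta)]}$ is comparable to $\lambda^{-2}$. It follows that $y_-\le C\lambda^{1/3}$, and that $\Delta$ and $y_c$ both equal $\lambda/2+o(\lambda)$. Since $\int_{-1}^1Y\,dq=\lambda(1+a/2)$,

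$$
\delta=my_c-\tfrac12\int_{-m}^mY\,dq=-\frac{a\lambda}4+o(\lambda).
$$

Take $\mu_0=\delta-y_c$. The energy of an isolated site, $v(y)=V(y)-2\max(y+\mu_0,0)$, then obeys

$$
\frac{v(\lambda z)}\lambda=\min\Big\{(1-a)z^2+\frac a2z^4,\ (z-1)^2\Big[1-a+\frac a2(z^2+2z+3)\Big]+o(1)\Big\}.
$$

Suppose $y_i/\lambda$ is farther than $1/8$ from both $0$ and $1$. Then $v(y_i)\ge c\lambda(1+y_i^2/\lambda^2)$, while $v(y_+)=o(\lambda)$. Cutting the bonds at these sites changes the energy by at most $4d$ per site. Moving all such ions to $y_+$ therefore lowers $E(y)$ by at least $c\lambda\sum(1+y_i^2/\lambda^2)$, summed over the ions moved. So it suffices to prove (4) when there are no such sites.

In that case $|y_i+\mu_0|\ge\lambda/9$ everywhere. The minimizer $\Gamma=-{\rm sign}(\hat t-y-\mu_0)$ lies within $C/\lambda$ in norm of $s={\rm sign}(y+\mu_0)$, by the usual perturbation bound for separated spectra. Consequently

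$$
\sum_iq_i=\sum_is_i,\qquad1-s_iq_i=\tfrac12\|(\Gamma-s)e_i\|^2\le C\lambda^{-2}.
$$

The first relation holds because nearby projections have equal rank. It cancels the last two terms of $\mathcal E$ exactly.

By concavity, every chord of $Y$ ending at $\pm m$ has slope at most $y_\pm/(1\pm m)\le C\lambda^{7/3}$. Hence $\psi_i\ge-C\lambda^{7/3}u_i^2$. Taking $\tau=q_i$ gives $G_i^2\le[1-q_i^2+b(q_i^2-m^2)]/\Delta\le C\lambda^{-3}$, so (9) gives $X_i\ge c\lambda^3u_i^2$. Therefore $\mathcal E\ge-C\lambda^{-2/3}X\ge-X/2$ for $\lambda\ge\lambda_2$.

*Intermediate coupling.* Let $\lambda_1\le\lambda\le\lambda_2$ and $a\le1/2$, and take $\mu_0=-y_c$. Now $U$, $\Delta$, and $m$ are bounded above and away from zero. So (7) and (8) give $\sum_iu_i^2+\Phi\le CX$. Also $|Y''|\le Ca$, which gives $|J'|\le Ca|q^2-m^2|$. Hence $|\mathcal E|\le CaX\le X/2$ for $a\le a_0$.

From here on, constants may depend on $K$, $g$, and $\alpha$. In all three regimes, (6)–(8) give

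$$
E(y)-E_0\ge c\Big[\Phi+\sum_iu_i^2+\sum_i(y_i-Y(q_i))^2\Big].
$$

Since $Y$ is Lipschitz, this proves (4).

Equation (4) also excludes two different limit points of $\Delta$, since each limiting checkerboard would have lower half-filled energy per site than the other. Thus $\Delta$, $m$, and $\mu_0$ converge along all even $L$.

### 3. Electronic excitations

For a pattern $s$, let $\hat t_s$ be $\hat t$ with the frustrated bonds deleted. It anticommutes with $s$. Define

$$
A_s=\sqrt{\hat t_s^2+\Delta^2},\qquad\Gamma_s=A_s^{-1}(\Delta s-\hat t_s),\qquad O_s=\frac{A_s+\Delta-\hat t_ss}{\sqrt{2A_s(A_s+\Delta)}}.
$$

Direct multiplication shows that $O_s$ is orthogonal, that $O_s^T\Gamma_sO_s=s$, and that $O_s^T(\hat t_s-\Delta s)O_s=-sA_s$.

The functions of $\hat t_s^2$ appearing here are analytic on $[0,4d^2]$, so polynomials approximate them with errors exponentially small in the degree. This gives a *locality property*, with $\kappa>0$ independent of $s$:

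- The $(i,j)$ entries of $A_s$, $\Gamma_s$, and $O_s$ are at most $Ce^{-\kappa|i-j|}$.
- They change by at most $Ce^{-\kappa(r+|i-j|)}$ if $s$ is altered only beyond distance $r$ from $i$.

We decrease $\kappa$ below when convenient.

Put $Q=O_s^T\Gamma O_s-s$ and $\nu_i=-s_iQ_{ii}\in[0,2]$. The number $\nu_i$ counts the excitations in the $i$th column of $O_s$. Because $-1\le\Gamma\le1$, the matrix $-sQ$ is positive semidefinite on each of the sets $\{s_i=\pm1\}$, and

$$
|Q_{ij}|\le\sqrt{\nu_i\nu_j}\quad(s_i=s_j),\qquad\sum_jQ_{ij}^2\le2\nu_i.
\tag{11}
$$

Let $E_s$ be the energy (2) at $y_i=y_{s_i}$ and $\Gamma=\Gamma_s$. Using $V'(y_\pm)=1\pm m$, we obtain the exact expansion $E(y,\Gamma)=E_s+\mathcal F_s+\mathcal R_s$, where

$$
\begin{aligned}
\mathcal F_s(\xi,Q)&=-{\rm Tr}(sA_s+\mu+y_c)Q+\sum_i\big[D(y_{s_i}+\xi_i,y_{s_i})-\xi_i(O_sQO_s^T)_{ii}\big],\\
\mathcal R_s(\xi,Q)&={\rm Tr}(\hat t-\hat t_s)O_sQO_s^T-\sum_i\xi_i\big[(\Gamma_s)_{ii}-ms_i\big].
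\end{aligned}
\tag{12}
$$

For a checkerboard, $E_s=E_0$ and $\mathcal R_s=0$. In general, locality gives $\sum_i[(\Gamma_s)_{ii}-ms_i]^2\le C\Phi$, so $|\mathcal R_s|\le C(\Phi+\|\xi\|^2)$.

At $\mu=\mu_0$ we have $E_s\ge E_0$ by (4). By (11),

$$
\mathcal F_s\ge\frac\Delta4\sum_i\nu_i-\|\xi\|\Big(2\sum_i\nu_i\Big)^{1/2}.
$$

Combining these bounds with (4) gives $\sum_i\nu_i\le C[E(y,\Gamma)-E_0]$ for compatible $s$.

Changing $\mu$ changes $E-E_0$ by $-(\mu-\mu_0){\rm Tr}\,\Gamma$, and $|{\rm Tr}\,\Gamma|\le\Phi/d+\sum_i\nu_i$. So on a small open interval $I$ around the limit of $\mu_0$,

$$
E(y,\Gamma)-E_0\ge c_0\Big[\Phi(s)+\sum_i\epsilon_i\Big],\qquad\epsilon_i=\xi_i^2+\nu_i,
\tag{13}
$$

for all compatible $s$, with a fixed $c_0>0$. This proves part (i).

### 4. Removing a domain wall

Let $\Lambda$ be a cube of side $L-\lfloor\sqrt L\rfloor$, and freeze the ions outside it at $y_{\eta_i}$. The electrons still move on the whole torus. Let $\rho$ be the Gibbs state at $T>0$. It minimizes $F(\varrho)={\rm Tr}\,H\varrho-TS(\varrho)$. The states considered below have finite energy and commute with the electron number.

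Fix a large integer $R$, and consider patterns equal to $\eta$ outside $\Lambda$. Call the endpoints of frustrated bonds *defects*, and link two defects if their distance is at most $3R$. A *contour* $\gamma$ is a connected class of defects, and $|\gamma|$ is their number.

Each plaquette contains an even number of the frustrated bonds of $\gamma$. These bonds are therefore exactly the sign changes of a function $\chi^\gamma=\pm1$ that equals $1$ outside $\Lambda$. The set $\{\chi^\gamma=-1\}$ is the *interior* of $\gamma$. It has at most $(3R|\gamma|)^d$ sites, and $s\eta=\prod_\gamma\chi^\gamma$.

Let $N_\gamma$ consist of the sites within $3R$ of $\gamma$ and their nearest neighbors. On $N_\gamma$ the pattern equals $s^\gamma=s'\chi^\gamma$, where $s'$ is one of the checkerboards $\pm\eta$. We regard $s^\gamma$ as part of the data of the contour. Then $\gamma$ occurs exactly when $s=s^\gamma$ on $N_\gamma$. If $N_\gamma$ contains a frozen site, then $s'=\eta$.

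**Lemma.** *Let $R$ be large enough, and then $T+\Omega$ small enough. If the ion positions in a state $\varrho$ are almost surely compatible with $s^\gamma$ on $N_\gamma$, then*

$$
F(\varrho)-F(\rho)\ge c|\gamma|.
\tag{14}
$$

*Proof.* Constants in this proof do not depend on $R$. Write $s=s^\gamma$ and $r_i={\rm dist}(i,\gamma)$, and choose an integer $k\in[R,2R]$. Sites with $r_i\le k$ are *removed* and the others are *kept*. Superscripts $<$ and $>$ denote the restrictions of $\xi$ and $Q$ to these two sets, extended by zero.

Let $\pi$ translate the kept interior sites by one lattice spacing in a fixed direction and leave the other kept sites in place. A neighbor of a kept interior site is interior. So $\pi$ is injective, moves sites only within $\Lambda$, and satisfies $s'_{\pi i}=s_i$.

Construct a state $\varrho'$ as follows.

1. Express the electrons in the modes given by the columns of $O_s$. Trace out the modes and the unfrozen ions on the removed sites.
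2. Move the kept ions by $\pi$, and map each kept mode $O_se_i$ to $O_{s'}e_{\pi i}$.
3. Give each remaining mode $O_{s'}e_j$ the occupation $1+s'_j$.
4. Put each remaining unfrozen ion independently in the Gibbs state of $p_j^2/2M+\theta(y_j-y_{s'_j})^2$, with $\theta=c_0/2$.

The numbers of discarded and inserted ions agree. The inserted displacements have mean zero and $\langle D\rangle\le C(T+\Omega)$. So the average of (2) in $\varrho'$ is at most

$$
E_0+\langle\mathcal F_{s'}(\pi\xi^>,\pi Q^>\pi^T)\rangle+C(T+\Omega)R^d|\gamma|.
$$

To compare this with $\varrho$, we use three pointwise estimates:

$$
\begin{aligned}
|\mathcal F_s(\xi,Q)-\mathcal F_s(\xi^<,Q^<)-\mathcal F_s(\xi^>,Q^>)|&\le C\sum_ie^{-\kappa|r_i-k|}\epsilon_i,\\
|\mathcal R_s(\xi,Q)-\mathcal R_s(\xi^<,Q^<)|&\le C\sum_{r_i>k}e^{-\kappa r_i}(1+|\xi_i|),\\
|\mathcal F_s(\xi^>,Q^>)-\mathcal F_{s'}(\pi\xi^>,\pi Q^>\pi^T)|&\le C\sum_{r_i>k}e^{-\kappa r_i}(1+|\xi_i|).
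\end{aligned}
\tag{15}
$$

In the first line, only terms whose indices straddle the cut survive. They have the form $(A_s)_{ij}Q_{ij}$ with $s_i=s_j$, or $\xi_i(O_s)_{ij}(O_s)_{il}Q_{jl}$. By (11), $|Q_{ij}|\le\nu_i+\nu_j$ in the former and $|\xi_iQ_{jl}|\le\xi_i^2+\nu_j$ in the latter. Locality supplies the exponential.

In the second line, every surviving term joins a kept site to $\gamma$, and $|Q_{ij}|\le2$.

In the third line, $s$ is a checkerboard within distance $r_i-1$ of a kept site $i$, and $\pi$ acts there as a single translation. So the entries of $A_s$ and $O_s$ at kept sites $(i,j)$ differ from those of $A_{s'}$ and $O_{s'}$ at $(\pi i,\pi j)$ by at most $Ce^{-\kappa(r_i+|i-j|)}$. Summing over $j$ gives the bound.

The pair $(\xi^<,Q^<)$ is itself an admissible configuration compatible with $s$, because $s+Q^<$ is block diagonal and lies between $-1$ and $1$. Applying (13) to it gives

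$$
E_s+\mathcal F_s(\xi^<,Q^<)+\mathcal R_s(\xi^<,Q^<)-E_0\ge c_0\Big[\frac{|\gamma|}2+\sum_{r_i\le k}\epsilon_i\Big].
\tag{16}
$$

It remains to account for ionic kinetic energy and for entropy. The kept variables contribute equally to both states. By subadditivity, the discarded electrons carry entropy at most $\ln4$ per site. For a discarded ion with entropy $S_i$, the quantity $\langle p_i^2/2M+\theta\xi_i^2\rangle-TS_i$ is at least the free energy of the oscillator used in the construction. That free energy is in turn at least $\langle p^2/2M\rangle-TS$ for an inserted ion. Half of (16) thus pays for the exchange of ions.

Since $F(\varrho')\ge F(\rho)$, we conclude that

$$
\begin{aligned}
F(\varrho)-F(\rho)\ge{}&\frac{c_0}2\Big[|\gamma|+\sum_{r_i\le k}\langle\epsilon_i\rangle\Big]-C\sum_ie^{-\kappa|r_i-k|}\langle\epsilon_i\rangle\\
&-C\sum_{r_i>R}e^{-\kappa r_i}\langle1+|\xi_i|\rangle-C(T+\Omega)R^d|\gamma|.
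\end{aligned}
$$

Average over $k\in[R,2R]$ with probabilities $P_k\propto e^{-\varepsilon k}$, where $\varepsilon\le\min(1,\kappa/2)$ and $R\ge2/\varepsilon$. With $b_r=\min\{1,e^{-\varepsilon(r-R)}\}$, geometric sums give

$$
\sum_kP_ke^{-\kappa|r-k|}\le C\varepsilon b_r,\qquad\sum_{k\ge r}P_k\ge\frac{b_r}2\quad(r\le3R/2).
$$

Fix $\varepsilon$ so small that the gain absorbs the error from the cut at all sites with $r_i\le3R/2$. For the other sites, $b_{r_i}\le e^{-\varepsilon R/4}w_i$, where $w_i=e^{-\varepsilon r_i/6}$ and $\sum_iw_i\le C|\gamma|$. Hence

$$
F(\varrho)-F(\rho)\ge\Big[\frac{c_0}2-C(T+\Omega)R^d\Big]|\gamma|-Ce^{-\varepsilon R/4}\sum_iw_i\langle1+y_i^2\rangle.
\tag{17}
$$

To bound the last sum, take any set $Z\subset\Lambda$. Replace only the ions in $Z$ by thermal oscillators with potential $\theta'y^2$, where $\theta'=K/8g^2$. Since $V(y)-yn_i\ge2\theta'y^2-C$, the same accounting gives

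$$
F(\varrho)-F(\rho)\ge\sum_{i\in Z}(\theta'\langle y_i^2\rangle-C).
$$

Average this over random sets that contain each $i\in\Lambda$ with probability $w_i$. The frozen ions are bounded, so

$$
\sum_iw_i\langle y_i^2\rangle\le C\,[F(\varrho)-F(\rho)+|\gamma|].
$$

Inserting this in (17) proves (14). ∎

### 5. The ordered state

Fix $R$ as in the lemma. Constants may now depend on it. Choose smooth functions $j_\pm(y)$ with bounded derivatives and $j_+^2+j_-^2=1$, supported where $\pm(y-y_c)\ge-\Delta/2$. Given $y$, draw the signs $s_i$ in $\Lambda$ independently with probabilities $j_{s_i}(y_i)^2$. The resulting pattern is compatible with $y$. A contour $\gamma$ occurs with probability

$$
P_\gamma=\langle j_\gamma^2\rangle,\qquad j_\gamma=\prod_{i\in N_\gamma\cap\Lambda}j_{s_i^\gamma}(y_i),
$$

where averages now refer to $\rho$.

For $P_\gamma>0$, apply the lemma to $\varrho=j_\gamma\rho j_\gamma/P_\gamma$. The operator $B=\rho^{1/2}j_\gamma^2\rho^{1/2}$ has the same spectrum as $P_\gamma\varrho$. The IMS identity

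$$
jHj=\tfrac12(j^2H+Hj^2)+\frac{g^2}{2M}|\nabla j|^2
$$

and $H=F(\rho)-T\ln\rho$ then give

$$
P_\gamma[F(\varrho)-F(\rho)]=\frac{g^2}{2M}\langle|\nabla j_\gamma|^2\rangle-TP_\gamma\ln P_\gamma+T\,{\rm Tr}\,B(\ln B-\ln\rho).
$$

The last term is nonpositive, because $B\le\rho$ and the logarithm is operator monotone. Also $-P\ln P\le\tau P+e^{-\tau}$ for every $\tau\ge0$. Thus

$$
c|\gamma|P_\gamma\le C\Omega^2\langle|\nabla j_\gamma|^2\rangle+T\big(\tau_0|\gamma|P_\gamma+e^{-\tau_0|\gamma|}\big).
\tag{18}
$$

There are at most $NC^n$ contours of size $n$. We can therefore fix $\tau_0$ so that $\sum_\gamma|\gamma|^de^{-\tau_0|\gamma|}\le N$.

To bound the gradient term, let $s^{(i)}$ be $s$ with the sign at $i$ reversed. Then

$$
\langle|\nabla j_\gamma|^2\rangle\le C\sum_{i\in N_\gamma\cap\Lambda}{\rm Prob}\big(\gamma\text{ is a contour of }s\text{ or of }s^{(i)}\big).
$$

In any pattern, a bounded number of contours come within $3R+1$ of $i$. Reversing $s_i$ alters defects only within distance $1$ of $i$. Follow a chain of links toward $i$ in a contour of $s^{(i)}$ that comes within $3R+1$ of $i$. This shows that the contour consists of at most $3^d$ sites near $i$, together with sites of those contours of $s$ that come within $3R+1$ of $i$. Its size to the power $d$ is therefore at most $C(1+\sum|\gamma'|^d)$, summed over those contours $\gamma'$.

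Summing over $i$ gives

$$
\sum_\gamma|\gamma|^d\langle|\nabla j_\gamma|^2\rangle\le C(N+\mathcal M),\qquad\mathcal M=\sum_\gamma|\gamma|^{d+1}P_\gamma.
$$

Multiplying (18) by $|\gamma|^d$ and summing yields $c\mathcal M\le C(T+\Omega^2)(N+\mathcal M)$. For small $T+\Omega$ this gives $\mathcal M\le C(T+\Omega)N$. Every site with $s_i\ne\eta_i$ lies inside a contour, so

$$
\sum_i{\rm Prob}(s_i\ne\eta_i)\le C(T+\Omega)N.
\tag{19}
$$

The remaining fluctuations are small as well. By (13) and (19),

$$
\tfrac12\langle E-E_0\rangle\ge\frac{c_0}4\sum_i\langle(y_i-y_{\eta_i})^2\rangle-C(T+\Omega)N.
$$

Let $\varphi$ be the free energy of one oscillator with potential $c_0(y-y_\pm)^2/4$. Subadditivity of the entropy gives

$$
F(\rho)\ge E_0+|\Lambda|\varphi+\tfrac12\langle E-E_0\rangle-C(T+\Omega)N.
$$

A trial state made of the checkerboard electrons and these oscillators gives $F(\rho)\le E_0+|\Lambda|\varphi+C(T+\Omega)N$. Hence $\langle E-E_0\rangle\le C(T+\Omega)N$.

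Step 3 showed that $\sum_i(q_i-ms_i)^2$ and $|{\rm Tr}\,\Gamma|$ are at most $C(\Phi+\sum_i\nu_i)$. With (13) and (19), we obtain

$$
\frac1N\sum_i(\langle n_i\rangle-1-m\eta_i)^2\le C(T+\Omega),\qquad\Big|\frac1N\sum_i\langle n_i\rangle-1\Big|\le C(T+\Omega).
\tag{20}
$$

These bounds are uniform in $T$, so they also hold as $T\to0$.

Finally, freezing the ions outside $\Lambda$ changes the free energy by $o(N)$, as one sees by cutting the bounded hopping terms at those sites. Concavity in $h$ and (20) then give

$$
f(h)\le f(0)-h\big(m-C\sqrt{T+\Omega}\big),\qquad h>0.
$$

Translation symmetry makes $f$ even, so it has a cusp at $h=0$. The second bound in (20) holds throughout $I$, and so it bounds the one-sided derivatives of the limiting free energy with respect to $\mu$. This proves part (ii). ∎

## Conclusion

The persistence of CDW order seen numerically in Ref. [1] is a theorem for heavy ions in every finite dimension $d\ge2$, in the three regimes stated. The proof needs no particle-hole symmetry, phonon dispersion, or intersite repulsion, and it is uniform down to zero temperature. At fixed coupling, the order exists for arbitrarily large anharmonicity provided the ions are heavy enough. This answers the question of Ref. [3] in the adiabatic regime.

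The result has three limitations.

- The region $\lambda_1<\lambda<\lambda_2$ with $a>a_0$ is not covered. Steps 3–5 would apply there unchanged if (4) were proved.
- The required mass depends on $g$ and $\alpha$, and we have not evaluated the constants. We make no claim about the specific frequencies simulated in Refs. [1,3], or about $\alpha\to\infty$ at fixed mass.
- The filling is proved to be exactly one only for the static ground states. Otherwise it is proved to lie within $C(T+\Omega)$ of one.

Superconductivity in the doped model is not addressed.
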